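\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\sD{\mathsf{D}}
\def\se{\mathsf{e}}
\def\Ai{\mathrm{Ai}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\bls{{\tiny $\blacksquare$}}

\title{The density of ISE as an explicit diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrated super-Brownian excursion (ISE) is the random probability measure on $\R$ which arises as the limit of the label distribution in large random labelled trees. Chapuy and Marckert showed that its density $f$ is continuously differentiable, and conjectured that the triple $(f',f,\int_{-\infty}^{\cdot}f)$ is a diffusion.

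We prove this conjecture. The drift is explicit in terms of the Airy function, and the equation has a pathwise unique solution from the left end of the support, where it is singular. We deduce the exact modulus of continuity of $f'$. We also prove the two other conjectures of Chapuy and Marckert, on the bridges of a Markov chain attached to binary trees.

Starting from the equation of Le Gall and Perkins for trees of unconstrained volume, we show that $f^2/4$, as a function of the cumulated mass, is an excursion of integrated Brownian motion. The results on bridges come from a local limit theorem.
\end{abstract}

\section{Introduction}

\subsection{The ISE and its density}\label{sec:ise}

Let $\se$ be a normalized Brownian excursion. Given $\se$, consider the continuous centred Gaussian process on $[0,1]$ whose covariance at times $s\le t$ is $2\min_{[s,t]}\se$. This is the head of the Brownian snake, and its occupation measure is Aldous' \emph{ISE} \cite{Al}. Bousquet-M\'elou and Janson \cite{BJ} proved that ISE has a continuous density $f$. We write
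\[F(t)=\int_{-\infty}^t f(v)\,dv,\qquad \zeta=(f',f,F).\]

The main theorem of Chapuy and Marckert \cite[Theorem 3]{CM} states that $f'$ exists and is continuous, and that $\zeta$ is the scaling limit of the corresponding triple for the vertical profile of a uniform binary tree. They also show that the critical H\"older exponent of $f'$ is $1/2$. They leave open the dynamics of the limit. Let $\zeta^+=({f^+}',f^+,F^+)$ be the translate of $\zeta$ for which the support of the density begins at $0$. Their main conjecture \cite[Conjecture 7]{CM} is that, for some continuous function $g$,\footnote{Statement numbers refer to the arXiv version of \cite{CM}. The noise coefficient is written there as $\sqrt{2f}$, which corresponds to rescaling binary trees by $n^{1/4}$. The definition of ISE above corresponds to $(2n)^{1/4}$ and gives $2\sqrt f$, as in the published version.}
\[d{f^+}'(t)=2\sqrt{f^+(t)}\,dB_t+g(\zeta^+(t))\,dt .\]

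The closest later results concern models whose volume is not fixed. When $\se$ is replaced by an excursion under It\^o's measure, Le Gall \cite{LG1} proved that $(f,f')$ is Markov on $[0,\infty)$, and Le Gall and Perkins \cite{LP} found its stochastic differential equation. They suggested that an equation for ISE could be derived from theirs, and did not pursue this. Le Gall \cite{LG2} then obtained an equation for the area of spheres in the Brownian plane, which has infinite volume. Discrete Markov properties were established by Metz-Donnadieu \cite{MD} and by Dan and Metz-Donnadieu \cite{DM}.

\subsection{Main contributions}

We determine the law of the limit $\zeta$ and settle the three conjectures of \cite{CM}.
\begin{itemize}[itemsep=1pt,topsep=2pt,leftmargin=24pt]
\item[\bls] We construct $f$ from integrated Brownian motion conditioned to stay positive, by an explicit path transformation (Theorem~\ref{thm:law}).
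\item[\bls] We prove the main conjecture of \cite{CM}, with a formula for $g$, and we show that the equation characterizes $\zeta^+$, in law and pathwise (Theorem~\ref{thm:sde}). The function $g$ is not algebraic.
\item[\bls] We replace the H\"older estimate of \cite{CM} by an exact modulus of continuity (Corollary~\ref{cor:mod}).
\item[\bls] We prove a local limit theorem for the companion process of \cite{CM}, and the convergence of its bridges, with or without a cutoff near zero (Theorem~\ref{thm:llt}). This gives \cite[Conjectures 8 and 9]{CM}.
\end{itemize}
The first three items use the theorems of \cite{LG1,LP}, recalled in Proposition~\ref{prop:input}. The last one does not.

\section{Results and related questions}

\subsection{Integrated Brownian motion conditioned to stay positive}

The \emph{Kolmogorov diffusion} is the pair $K=(X,Y)$, where $Y$ is a standard Brownian motion and $dX=Y\,dt$. Its generator is $L=\frac12\partial_y^2+y\partial_x$. For $z=(x,y)$ in the half-plane $D=(0,\infty)\times\R$ we write
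\[r=(6x)^{1/3},\qquad u=y/r,\qquad \bar z=(x,-y),\qquad \Theta_tz=(t^{-3/2}x,t^{-1/2}y).\]
With $\Ai$ the Airy function, set
\begin{equation}\label{eq:G}
G(u)=2e^{2u^3/3}\big(u\Ai(u^2)-\Ai'(u^2)\big),\qquad
\beta(u)=\frac{G'(u)}{G(u)}=\frac{\Ai(u^2)}{u\Ai(u^2)-\Ai'(u^2)} .
\end{equation}
We shall see that $G>0$. On $D$ we define $H(z)=r^{1/2}G(u)$, $b=\partial_y\log H=\beta(u)/r$ and, for $t>0$,
\begin{equation}\label{eq:q}
q_t(z)=t^{-5/2}e^{-\chi_t(z)}H\Big(x,y+\frac{3x}t\Big),\qquad
\chi_t(z)=\frac{2y^2}t+\frac{6xy}{t^2}+\frac{6x^2}{t^3}.
\end{equation}
Up to a constant, $H$ is the harmonic function with which Groeneboom, Jongbloed and Wellner \cite{GJW} condition $X$ to stay positive. The conditioned process solves
\begin{equation}\label{eq:up}
dX_t=Y_t\,dt,\qquad dY_t=dW_t+b(K_t)\,dt,
\end{equation}
where $W$ is a Brownian motion. A solution \emph{issued from the origin} is a continuous adapted process with $K_0=0$, which lies in $D$ and satisfies the equation at positive times.

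\begin{proposition}\label{prop:up}
Equation \eqref{eq:up} has a solution $K^\uparrow=(X^\uparrow,Y^\uparrow)$ issued from the origin, and it is unique in law. There is a constant $c_0$ such that $K^\uparrow_t$ has density $c_0\,q_t(\bar z)H(z)$ for all $t>0$.
\end{proposition}

The process started at the origin is constructed as a limit in \cite{GJW} and by B\"ar, Duraj and Wachtel \cite{BDW}, where its marginals are also studied. We give a proof because we need uniqueness among all solutions, as well as the form \eqref{eq:q}.

\subsection{The law of the density}

Almost surely, $\{f>0\}$ is a bounded interval (Proposition~\ref{prop:input}). Hence $F$ has a continuous inverse $F^{-1}$ from $[0,1]$ onto the support of $f$. Put
\[\cK_s=(\cX_s,\cY_s)=\Big(\tfrac14f(F^{-1}(s))^2,\ \tfrac12f'(F^{-1}(s))\Big),\qquad U=F(0).\]
Then $\cX'=\cY$, and $(\cK,U)$ determines $f$, since
\begin{equation}\label{eq:rec}
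F^{-1}(s)=\int_U^s\frac{dv}{2\sqrt{\cX_v}} .
\end{equation}

\begin{theorem}\label{thm:law}
The variable $U$ is uniform on $[0,1]$ and independent of $\cK$, and
\begin{equation}\label{eq:law}
(\cX_s)_{0\le s<1}\ \overset{(d)}{=}\ \Big((1-s)^3X^\uparrow_{s/(1-s)}\Big)_{0\le s<1}.
\end{equation}
For $0<s<1$, the variable $\cK_s$ has density $c_0\,q_s(\bar z)\,q_{1-s}(z)$ on $D$.
\end{theorem}

The same time inversion, with the factor $1-s$ in place of $(1-s)^3$, turns a three-dimensional Bessel process into $\se$. So $\cK$ is to the Kolmogorov diffusion what $\se$ is to Brownian motion (see \cite{BDW} for an approach to such excursions by random walks). Theorem~\ref{thm:law} is thus the analogue, for the vertical profile, of Jeulin's identity \cite{Je} for the horizontal one: half the local time of $\se$, as a function of the cumulated mass, has the law of $\se$.

\subsection{The diffusion and its regularity}

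On $\cO=\R\times(0,\infty)\times(0,1)$, define the real analytic function
\begin{equation}\label{eq:g}
g(\delta,m,s)=\Big(\frac{16m}3\Big)^{1/3}
\beta\bigg(\frac{1}{(12m^2)^{1/3}}\Big(\delta+\frac{3m^2}{2(1-s)}\Big)\bigg)
-\frac{4m\delta}{1-s}-\frac{3m^3}{(1-s)^2},
\end{equation}
and set $g=0$ outside $\cO$. We consider the system
\begin{equation}\label{eq:sde}
d\delta_t=2\sqrt{m_t}\,dB_t+g(\delta_t,m_t,s_t)\,dt,\qquad dm_t=\delta_t\,dt,\qquad ds_t=m_t\,dt .
\end{equation}
A solution \emph{issued from the origin} is now a continuous adapted process starting at $(0,0,0)$, such that $R=\inf\{t>0:(\delta_t,m_t,s_t)\notin\cO\}$ is positive, \eqref{eq:sde} holds on $(0,R)$, and the process is constant after $R$. The condition $R>0$ excludes solutions which wait at the origin.

\begin{theorem}\label{thm:sde}
\emph{(i)} We have $\E\int_0^\infty g(\zeta^+(t))^2dt<\infty$. On an enlarged probability space, $\zeta^+$ is a solution of \eqref{eq:sde} issued from the origin, and
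\[{f^+}'(t)=2\int_0^t\sqrt{f^+(v)}\,dB_v+\int_0^tg(\zeta^+(v))\,dv\qquad\text{for all }t\ge0 .\]
The unshifted process $(\zeta(t),t\ge0)$ also solves \eqref{eq:sde}, from the point $\zeta(0)=(2\cY_U,2\sqrt{\cX_U},U)$.

\emph{(ii)} Every solution issued from the origin has the law of $\zeta^+$.

\emph{(iii)} Two solutions issued from the origin, on the same filtered space and with the same Brownian motion, are almost surely equal.
\end{theorem}

In particular $\zeta^+$ is a time-homogeneous Markov process. The corresponding equation for the horizontal profile is due to Pitman \cite{Pi}.

\begin{remark}
By Theorem~\ref{thm:law}, the mean occupation measure of $\zeta^+$ has a positive density on $\cO$, so \eqref{eq:g} is the only possible continuous drift on $\cO$. Continuity has to be understood on this open state space, since $g\sim4\delta^2/(3m)$ as $m\to0$ with $\delta<0$ fixed. It was suggested in \cite{CM} that $g$ might be algebraic. It is not, because $\beta$ is a nonzero meromorphic function with infinitely many zeros.
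\end{remark}

\begin{corollary}\label{cor:mod}
Almost surely, for every compact interval $I\subset\R$ with nonempty interior,
\[\lim_{\eta\to0}\ \sup_{t,t'\in I,\ |t-t'|\le\eta}\frac{|f'(t)-f'(t')|}{\sqrt{2\eta\log(1/\eta)}}=2\sqrt{\max_If}.\]
\end{corollary}

For intervals inside $\{f>0\}$ this can also be read from \cite{LP}. The square integrability of the drift is what allows us to include the two ends of the support.

\subsection{The companion process attached at both boundaries}\label{sec:comp}

For an integer $\ell\ge0$, let $\gamma_\ell$ be the law of a sum of $\ell$ independent variables, each equal to $k-2$ with probability $2^{-k}$, $k\ge1$. The \emph{companion process} of \cite{CM} is the Markov chain $Z_i=(\Delta_i,M_i,S_i)$ on $\Z^3$ in which $\Delta_{i+1}-\Delta_i$ has conditional law $\gamma_{|M_i|}$, and
\[M_{i+1}=M_i+\Delta_{i+1},\qquad S_{i+1}=S_i+M_{i+1}.\]
Put $N=n^{1/4}$ and $[(\Delta,M,S)]=(\Delta/N^2,M/N^3,S/N^4)$. Fix $\eps\ge0$, let $E=\R\times(\eps,\infty)\times\R$, and let $\tau_n$ be the first $i$ with $M_i\le0$ or $M_i<\eps N^3$. Let $\xi=(\delta,m,s)$ solve
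\begin{equation}\label{eq:free}
d\delta_t=\sqrt{2|m_t|}\,dB_t,\qquad dm_t=\delta_t\,dt,\qquad ds_t=m_t\,dt
\end{equation}
up to its exit time $\tau^\star$ from $E$. For $\eps>0$, \cite[Theorem 6]{CM} gives the convergence of the stopped chain to $\xi$ when only the starting point is prescribed.

\begin{theorem}\label{thm:llt}
Let $\eps\ge0$. The diffusion $\xi$ killed at $\tau^\star$ has a transition density $\rho_t(z_0,z_1)$ which is continuous on $(0,\infty)\times E^2$. Let $z_i=(\delta_i,m_i,s_i)\in E$ and $z_i^n\in\Z^3$ satisfy $[z_i^n]\to z_i$, for $i=0,1$.

\emph{(i)} If $k_n/N\to t>0$, then $N^9\,\P_{z_0^n}(Z_{k_n}=z_1^n,\ \tau_n>k_n)\to\rho_t(z_0,z_1)$.

\emph{(ii)} We have $\rho_t(z_0,z_1)>0$ if and only if $s_1-s_0>\eps t$.

\emph{(iii)} In that case, the process $([Z_{\lfloor Nv\rfloor}],0\le v\le t)$, with $Z_0=z_0^n$ and conditioned on $Z_{\lfloor Nt\rfloor}=z_1^n$ and $\tau_n>\lfloor Nt\rfloor$, converges in law for the Skorokhod topology. The limit is the version, weakly continuous in $z_1$, of the law of $\xi$ started at $z_0$ given $\xi_t=z_1$ and $\tau^\star>t$.
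\end{theorem}

Part (iii) is Conjecture 8 of \cite{CM} when $\eps>0$, and Conjecture 9 when $\eps=0$. The conditions $z_1\in E$ and $s_1-s_0>\eps t$ are not spelled out there. They hold for every path of $\xi$ which has not been stopped. By \cite[Proposition 5]{CM}, which rests on the product formula of \cite{BC}, the case $\eps=0$ also gives the limit of the profile of a uniform binary tree, conditioned at the two ends of an interval avoiding $0$.

\subsection{Two remaining questions}

The restriction of $f$ to $(-\infty,0]$ is described by Theorem~\ref{thm:law}. By symmetry, it is also described by \eqref{eq:sde} when read from right to left. We do not derive the time-inhomogeneous equation which \cite{CM} expects when it is read from left to right. It would also be interesting to explain \eqref{eq:law} by a bijection.

\section{Proof of the identity in law}

The idea is to use the mass as a clock. In this clock, the process of Le Gall and Perkins is a Doob transform of the Kolmogorov diffusion, by a function which turns out to be $\int_0^\infty q_t\,dt$. Fixing the total mass then amounts to selecting one value of $t$.

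Throughout, $c$ and $C$ are positive constants which may change from line to line. Let $\P_z$ be the law of the Kolmogorov diffusion started at $z\in D$, let $\tau$ be its exit time from $D$, and let $p_t(z,z')$ be its transition density when killed at $\tau$. Time reversal gives $p_t(z,z')=p_t(\bar z',\bar z)$.

The function $p_t$ is positive and lower semicontinuous on $D^2$. Indeed, it is a Gaussian density times the probability that a bridge of $X$ stays positive. This bridge is the cubic polynomial with the given boundary data, plus a centred Gaussian process whose law does not depend on these data. The support of that process contains all smooth functions which vanish with their derivative at $0$ and $t$.

\subsection{Harmonic functions}

Let $\cA(u)=e^{4u^3/3}G(-u)$; this is the function denoted by $\cA$ in \cite{LP}. The equation $\Ai''(v)=v\Ai(v)$ gives
\begin{equation}\label{eq:ode}
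G'=2e^{2u^3/3}\Ai(u^2),\quad G-2uG'=\cA,\quad G''=4u^2G'-2uG,\quad \cA''=4u^2\cA'+10u\cA .
\end{equation}
The classical expansions of $\Ai$ and $\Ai'$ give, as $u\to+\infty$,
\begin{equation}\label{eq:asy}
G(u)\sim2\sqrt{u/\pi},\qquad \cA(u)\sim\frac{u^{-5/2}}{4\sqrt\pi},\qquad \beta(u)\sim\frac1{2u},\qquad \beta(-u)\sim4u^2 .
\end{equation}
Since $G'>0$ and $G(-\infty)=0$, both $G$ and $\cA$ are positive. Therefore
\begin{equation}\label{eq:beta}
\beta>0,\qquad 2u\beta<1,\qquad \beta'=-\beta^2-2u(1-2u\beta).
\end{equation}
The functions $\cA$ and $\cA'=(4u^2-\beta(-u))\cA$ are bounded, and $\cA$ and its derivatives decay faster than any power at $-\infty$. By \eqref{eq:asy}, $H\le C(r+|y|)^{1/2}$, and $H$ extends continuously to $\overline D$ with $H(0,y)=0$ for $y\le0$. Finally, since $\chi_t=\frac43\big((u+\frac{r^2}{2t})^3-u^3\big)$, we have
\begin{equation}\label{eq:q2}
q_t(z)=t^{-5/2}r^{1/2}e^{4u^3/3}\cA\Big(-u-\frac{r^2}{2t}\Big).
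\end{equation}

\begin{lemma}\label{lem:q}
\emph{(a)} We have $LH=0$ and $\partial_tq_t=Lq_t$. For $s,t>0$,
\[\E_z[H(K_s);\tau>s]=H(z),\qquad \E_z[q_t(K_s);\tau>s]=q_{t+s}(z).\]
\emph{(b)} The function $h=\int_0^\infty q_t\,dt$ satisfies $Lh=0$, and it is a constant multiple of $r^{-5/2}\cA(u)$.
\end{lemma}

\begin{proof}
(a) For any exponent $\alpha$ and any smooth function $\Phi$,
\begin{equation}\label{eq:hom}
L\big(r^\alpha\Phi(u)\big)=\tfrac12r^{\alpha-2}\big(\Phi''-4u^2\Phi'+4\alpha u\Phi\big).
\end{equation}
Hence $LH=0$. The function $t^{-2}e^{-\chi_t(z)}$ is a multiple of the transition density from $z$ to $0$ of the unkilled diffusion, so it is annihilated by $\partial_t-L$. It remains to check that $k=t^{-1/2}H(x,\tilde y)$, with $\tilde y=y+3x/t$, satisfies $\partial_tk=Lk-\partial_y\chi_t\,\partial_yk$. At the point $(x,\tilde y)$ we have $\frac12H_{yy}=-\tilde yH_x$ and, by homogeneity, $3xH_x+\tilde yH_y=H/2$. So
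\[t^{1/2}(Lk-\partial_y\chi_t\,\partial_yk)=-\frac{3x}tH_x-\Big(\frac yt+\frac{6x}{t^2}\Big)H_y=-\frac H{2t}-\frac{3x}{t^2}H_y=t^{1/2}\partial_tk .\]
The two expectations follow by optional stopping. Indeed, $H$ has polynomial growth, $q$ is bounded on $[t,t+s]\times D$, and both vanish at $K_\tau$ because $Y_\tau\le0$.

(b) By \eqref{eq:q2} we may differentiate under the integral, and $Lh=\int_0^\infty\partial_tq_t\,dt=0$. The substitution $v=r^2/(2t)$ gives $h=2^{3/2}r^{-5/2}\Phi(u)$, with
\[\Phi(u)=e^{4u^3/3}\int_0^\infty\sqrt v\,\cA(-u-v)\,dv .\]
By \eqref{eq:hom}, $\Phi$ solves the same differential equation as $\cA$. Their Wronskian is thus a multiple of $e^{4u^3/3}$. As $u\to-\infty$, each of $\Phi,\Phi',\cA,\cA'$ is $O(|u|^Ce^{4u^3/3})$, so the Wronskian is zero.
\end{proof}

We shall use Doob transforms in the following standard form. Let $k>0$ be smooth on $[0,T)\times D$, with $(\partial_s+L)k=0$. The equation $dX=Y\,ds$, $dY=dW+\partial_y\log k(s,K_s)\,ds$ has locally Lipschitz coefficients. From $z\in D$ it therefore has a unique solution, up to the explosion time $\varsigma\le T$ at which $(s,K_s)$ leaves all compact subsets of $[0,T)\times D$. Girsanov's theorem up to the exit times of compact sets, followed by monotone convergence, shows that its law satisfies
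\begin{equation}\label{eq:doob}
\E^k_z[\Phi;\varsigma>s]=\E_z\big[\Phi\,k(s,K_s);\tau>s\big]/k(0,z)
\end{equation}
for $s<T$ and every functional $\Phi\ge0$ of the path on $[0,s]$.

By Lemma~\ref{lem:q}(a), $\varsigma=\infty$ when $k=H$. Likewise $\varsigma=T$ when $k(s,\cdot)=q_{T-s}$, and in this case we denote the law of the solution by $\Q^T_z$. Since $q_t=t^{-9/4}q_1\circ\Theta_t$, the rescaling $K\mapsto(\Theta_\lambda K_{\lambda s})_s$ sends $\Q_z^T$ to $\Q^{T/\lambda}_{\Theta_\lambda z}$. It also preserves equation \eqref{eq:up}.

\subsection{Proof of Proposition~\ref{prop:up}}

\emph{Existence.} The quadratic form $\chi_1$ is positive definite, so $q_t(\bar z)H(z)$ is integrable. By scaling, its integral $1/c_0$ does not depend on $t$. Time reversal and Lemma~\ref{lem:q}(a) give
\[\int q_t(\bar z)\,p_s(z,z')\,dz=q_{t+s}(\bar z').\]
Hence the measures $c_0q_t(\bar z)H(z)dz$ are the marginals of a solution of \eqref{eq:up} indexed by $t>0$. The law of $\Theta_tK_t$ is constant, so $K_t\to0$ in probability as $t\to0$. Since $b>0$, the process $Y-W$ is monotone. Thus $Y_t$, and then $X_t$, converge almost surely, and the limits are $0$.

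\emph{Uniqueness.} By \eqref{eq:beta}, the drift $1+2yb$ of $Y^2$ is at most $2$. By localization and Fatou's lemma,
\begin{equation}\label{eq:mom}
\E[Y_t^2]\le y^2+2t
\end{equation}
for a solution started at $(x,y)\in D$. Applying this from a time $t_0\to0$, we get the same bound with $y=0$ for any solution issued from the origin.

Let $\mathcal P(z,\cdot)$ be the law of $\Theta_{16}K_{15}$ for the solution started at $z$, and let $V(z)=x+|y|$. By \eqref{eq:mom},
\[\mathcal PV(z)\le\frac{x+15|y|}{64}+\frac{|y|}4+C\le\frac12V(z)+C .\]
Fix $A>0$ and suppose that $V(z)\le A$. Since $b>0$, we have $X_1\ge-A+\int_0^1W_t\,dt$. Together with \eqref{eq:mom}, this yields a compact set $\cC\subset D$, with nonempty interior, which contains $K_1$ with a probability bounded below in terms of $A$ only. The transition density $p_{14}(z,z')H(z')/H(z)$ is bounded below on $\cC^2$. So $\mathcal P(z,\cdot)$ dominates a fixed nonzero measure, uniformly over $\{V\le A\}$.

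Under these two conditions, Harris' theorem \cite{HM} gives $\theta<1$ such that, for all probability measures $\mu,\mu'$ on $D$,
\[\|\mu\mathcal P^j-\mu'\mathcal P^j\|_{TV}\le C\theta^j(1+\mu V+\mu'V).\]
For a solution issued from the origin, the law of $\Theta_tK_t$ is $\mu_j\mathcal P^j$, where $\mu_j$ is the law of $\Theta_{t16^{-j}}K_{t16^{-j}}$. By \eqref{eq:mom}, $\mu_jV\le C$. Letting $j\to\infty$, we see that all such solutions have the same marginals. They have the same transitions, hence the same law.\qed

\subsection{Conditioning on the total mass}

Let $\mathbf N$ be the $\sigma$-finite law of the density $f$ obtained in Section~\ref{sec:ise} when $\se$ is replaced by an excursion under It\^o's measure. Let $\sigma_-$ and $\sigma_+$ be the integrals of $f$ over $(-\infty,0]$ and $[0,\infty)$, and let $\sigma=\sigma_-+\sigma_+$. By Brownian scaling, $\sigma^{-3/4}f(\sigma^{1/4}\,\cdot)$ is distributed as the density of ISE under the probability measure $\mathbf N(\cdot\mid\sigma>1)$.

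Here are the results that we borrow. The local time $\ell$ of \cite{LG1,LP} is related to $f$ by $f(t)=2^{-1/2}\ell^{t/\sqrt2}$. The positivity of $f(0)$ follows from its explicit law \cite{BJ}.

\begin{proposition}[{\cite[Theorem 1]{LG1}, \cite[Theorem 2]{LP}}]\label{prop:input}
$\mathbf N$-almost everywhere, $f$ is continuously differentiable and $\{f>0\}$ is a bounded interval containing $0$. For each $\eta>0$, the event $\{f(0)>\eta\}$ has finite measure, and conditionally on it:

\emph{(a)} the restrictions of $f$ to the two half-lines are independent given $(f(0),f'(0))$;

\emph{(b)} from $t=0$ until $f$ vanishes,
\[df'=2\sqrt f\,dB+\frac{4f}{(12f^2)^{1/3}}\,\frac{\cA'}{\cA}\Big(\frac{f'}{(12f^2)^{1/3}}\Big)\,dt .\]
\end{proposition}

\begin{lemma}\label{lem:cond}
For ISE, conditionally on the restriction of $f$ to $(-\infty,0]$, the process $(\cK_{U+s})_{0\le s<1-U}$ has law $\Q^{1-U}_{\cK_U}$.
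\end{lemma}

\begin{proof}
We first work under $\mathbf N$. For $0\le s<\sigma_+$, let $K_s$ be the value of $(f^2/4,f'/2)$ at the point $t$ where $\int_0^tf=s$. Then $ds=f\,dt$ and $(12f^2)^{1/3}=2r$. By Proposition~\ref{prop:input}(b) and the Dambis--Dubins--Schwarz theorem,
\[dX=Y\,ds,\qquad dY=dW+\frac1r\frac{\cA'}{\cA}(u)\,ds=dW+\partial_y\log h(K)\,ds,\]
where the last equality is Lemma~\ref{lem:q}(b). The process stays in $D$ before $\sigma_+$, and it tends to $0$ at that time. So $\sigma_+$ is the explosion time $\varsigma$.

Let $\Phi\ge0$ depend on the path on $[0,s]$, and let $t>s$. By \eqref{eq:doob}, the definition of $h$ and Lemma~\ref{lem:q}(a),
\[\E^h_z[\Phi;\varsigma>t]=\frac1{h(z)}\int_t^\infty\E_z[\Phi\,q_{T-s}(K_s);\tau>s]\,dT=\int_t^\infty\Q^T_z[\Phi]\,\frac{q_T(z)}{h(z)}\,dT .\]
Thus the law of $K$ given $K_0$ and $\sigma_+$ is $\Q^{\sigma_+}_{K_0}$. By Proposition~\ref{prop:input}(a), this is also its law given $\sigma_+$ and the restriction of $f$ to $(-\infty,0]$. These data determine $\sigma$. We may therefore restrict to $\{\sigma>1\}$ and rescale the total mass to $1$, which replaces $K$ by $(\Theta_\sigma K_{\sigma s})_s$. The scaling property of $\Q$ gives the result.
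\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:law}}

Let $U'$ be uniform on $[0,1]$ and independent of $f$. By re-rooting invariance (see \cite[Section 2.3]{CM}), $f(\cdot+F^{-1}(U'))$ has the law of $f$. This translation does not change $\cK$, and it replaces $U$ by $U'$. So $U$ is uniform and independent of $\cK$.

Lemma~\ref{lem:cond} now shows that, for almost every $v\in(0,1)$, the law of $(\cK_{v+s})_s$ given $(\cK_s)_{s\le v}$ is $\Q^{1-v}_{\cK_v}$. We can take $v$ arbitrarily small. Hence there is a Brownian motion $W$, in the filtration of $\cK$, such that on $(0,1)$
\begin{equation}\label{eq:exc}
d\cX_s=\cY_s\,ds,\qquad d\cY_s=dW_s+\partial_y\log q_{1-s}(\cK_s)\,ds .
\end{equation}
By \eqref{eq:q}, the drift is
\begin{equation}\label{eq:drift}
\partial_y\log q_{1-s}(z)=b\Big(x,y+\frac{3x}{1-s}\Big)-\frac{4y}{1-s}-\frac{6x}{(1-s)^2}.
\end{equation}
Moreover $\cK$ is continuous on $[0,1]$ and vanishes at both ends, because $f$ is continuously differentiable on $\R$.

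With $t=s/(1-s)$, define
\begin{equation}\label{eq:inv}
X_t=\frac{\cX_s}{(1-s)^3},\qquad Y_t=\frac1{1-s}\Big(\cY_s+\frac{3\cX_s}{1-s}\Big).
\end{equation}
We have $dt=ds/(1-s)^2$, so $dX_t=Y_t\,dt$. In the computation of $dY_t$, the last two terms of \eqref{eq:drift} cancel with the terms produced by differentiation. Since $b(\lambda^3x,\lambda y)=b(x,y)/\lambda$, we are left with
\[dY_t=\frac{dW_s}{1-s}+b(X_t,Y_t)\,dt .\]
The first term is the differential of a Brownian motion in the time $t$. So $(X,Y)$ is a solution of \eqref{eq:up} issued from the origin, and Proposition~\ref{prop:up} gives \eqref{eq:law}. The argument also shows that \eqref{eq:exc} has only one solution issued from the origin, in law.

It remains to compute the marginals. In the coordinates $(r,u)$ we have $dz=\frac12r^3\,dr\,du$, and by \eqref{eq:q2} the law of $K^\uparrow_t$ is
\begin{equation}\label{eq:ru}
\tfrac12c_0\,t^{-5/2}\,r^4\,\cA\Big(u-\frac{r^2}{2t}\Big)\cA(-u)\,dr\,du .
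\end{equation}
The change of variables \eqref{eq:inv} replaces $r$ by $r/(1-s)$ and $u$ by $u+r^2/(2(1-s))$. The law of $\cK_s$ is therefore
\[\tfrac12c_0\,(s(1-s))^{-5/2}\,r^4\,\cA\Big(u-\frac{r^2}{2s}\Big)\cA\Big(-u-\frac{r^2}{2(1-s)}\Big)\,dr\,du,\]
which is $c_0q_s(\bar z)q_{1-s}(z)\,dz$.\qed

\section{Proof of the diffusion representation}

\subsection{The equation, uniqueness in law, and the modulus of continuity}

\begin{proof}[Proof of Theorem~\ref{thm:sde}(i)]
Comparing \eqref{eq:g} with \eqref{eq:drift}, we find that
\begin{equation}\label{eq:gq}
g(\delta,m,s)=2m\,(\partial_y\log q_{1-s})(m^2/4,\delta/2).
\end{equation}
Let $\Psi_t=\sqrt x\,(\partial_yq_t)^2/q_t$. The substitution $s=F^+(t)$ and Theorem~\ref{thm:law} give
\[\E\int_0^\infty g(\zeta^+(t))^2\,dt=8c_0\int_0^1ds\int_Dq_s(\bar z)\Psi_{1-s}(z)\,dz .\]
The function $\sqrt x\,Hb^2=6^{-1/2}G(u)\beta(u)^2$ is bounded, by \eqref{eq:asy}. It follows that $q_1$ and $\Psi_1$ are at most a polynomial times $e^{-\chi_1}$, so they are bounded and integrable. We have $q_t=t^{-9/4}q_1\circ\Theta_t$ and $\Psi_t=t^{-5/2}\Psi_1\circ\Theta_t$. The inner integral is thus at most $C\|q_s\|_1=Cs^{-1/4}$ for $s\le\frac12$, and at most $C\|\Psi_{1-s}\|_1=C(1-s)^{-1/2}$ for $s\ge\frac12$. This proves that the expectation is finite.

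As $f$ has bounded support, $g(\zeta^+)$ is also almost surely integrable. So \eqref{eq:exc} can be integrated up to both ends of $[0,1]$, and
\begin{equation}\label{eq:dds}
{f^+}'(t)=2W_{F^+(t)}+\int_{-\infty}^tg(\zeta^+(v))\,dv,\qquad t\in\R .
\end{equation}
The function $F^+$ is the inverse of the adapted increasing process $s\mapsto\int_0^sdv/(2\sqrt{\cX_v})$, so each $F^+(t)$ is a bounded stopping time. Hence $(W_{F^+(t)})_{t\ge0}$ is a continuous martingale with bracket $\int_0^tf^+$. On an enlarged space it can be written as $\int_0^t\sqrt{f^+}\,dB$. The same time change, applied to the process of Lemma~\ref{lem:cond}, gives the assertion on $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sde}(ii)]
Take a solution issued from the origin, and let $s_*=\lim_{t\uparrow R}s_t\in(0,1]$. By \eqref{eq:gq}, the process $(m^2/4,\delta/2)$ solves \eqref{eq:exc} in the clock $s$, on $(0,s_*)$. Solutions of \eqref{eq:exc} do not explode before time $1$. If $s_*<1$, the triple $(\delta_t,m_t,s_t)$ would therefore converge to a point of $\cO$ as $t\uparrow R$. When $R<\infty$ this contradicts the definition of $R$, and when $R=\infty$ it contradicts $\int_0^\infty m_t\,dt\le1$.

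So $s_*=1$, and the time-changed process is a solution of \eqref{eq:exc} issued from the origin. It has the law of $\cK$. The original time is recovered as $t=\int_0^sdv/(2\sqrt{\cX_v})$, so the solution has the law of $\zeta^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
It is enough to treat $f^+$. The integral in \eqref{eq:dds} is $\frac12$-H\"older by the Cauchy--Schwarz inequality, so it does not contribute to the limit. Almost surely, L\'evy's modulus of continuity holds for $W$ on all subintervals of $[0,1]$. The upper bound follows from $|F^+(t)-F^+(t')|\le|t-t'|\max_If^+$.

For the lower bound, let $0<\lambda<\max_If^+$, and choose a subinterval $I'$ of $I$, of positive length, on which $f^+\ge\lambda$. Two points of $F^+(I')$ at distance at most $\lambda\eta$ have preimages at distance at most $\eta$. So the lower limit is at least $2\sqrt\lambda$.
\end{proof}

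\subsection{A change of variables and a convexity property}

For pathwise uniqueness we cannot use the mass as a clock, since two solutions would have different clocks. We make the noise additive instead. For a solution of \eqref{eq:sde} and $0<t<R$, put
\[a=\sqrt m,\qquad w=\frac{\delta}{2a}.\]
The corresponding point of $D$ is $(x,y)=(a^4/4,aw)$, for which $r=a\varrho$ and $u=w/\varrho$, with $\varrho=(3a/2)^{1/3}$. Define on $D$
\begin{equation}\label{eq:phi}
\phi(a,w)=\log\big(aH(a^4/4,aw)\big)-\frac{w^3}{3a}=\frac53\log a+\log G(u)-\frac{u^3}2+\text{const}.
\end{equation}
It\^o's formula gives $dw=dB+(g/(2a)-w^2/a)\,dt$. By \eqref{eq:drift} and \eqref{eq:gq}, the system becomes
\begin{equation}\label{eq:aw}
da=w\,dt,\qquad dw=dB+(\phi_w+e)\,dt,\qquad ds=a^2\,dt,
\end{equation}
where subscripts denote partial derivatives and
\begin{equation}\label{eq:e}
e(a,w,s)=\frac{ar}{2(1-s)}\int_0^1\beta'\Big(u+\frac{\theta r^2}{2(1-s)}\Big)d\theta-\frac{4a^2w}{1-s}-\frac{3a^5}{2(1-s)^2}.
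\end{equation}
Near the origin, $e$ will be a small perturbation.

\begin{lemma}\label{lem:convex}
The function $\phi$ is concave on $D$, and
\begin{equation}\label{eq:hjb}
\tfrac12(\phi_{ww}+\phi_w^2)+w\phi_a=\Upsilon,\qquad\text{where }\ \Upsilon(a,w)=\tfrac56(w^2/a)^2\ \text{ is convex}.
\end{equation}
\end{lemma}

\begin{proof}
The function $w^2/a$ is nonnegative and convex, hence so is $\Upsilon$. Write $\hat L=\frac12\partial_w^2+w\partial_a$, $\hat H=H(a^4/4,aw)$ and $\hat k=a\exp(-w^3/(3a))$. From $LH=0$ we get $\hat L\hat H=(w^2/a)\hat H_w$. Direct differentiation gives $\hat k_w=-(w^2/a)\hat k$ and $\hat L\hat k=\Upsilon\hat k$. Therefore $\hat L(\hat k\hat H)=\Upsilon\hat k\hat H$, which is \eqref{eq:hjb}.

For the concavity, put $v=-u$ and
\[P(v)=\beta(-v)-\tfrac32v^2,\qquad k(v)=15+2vP(v),\qquad J=kP'-P^2 .\]
Differentiating the last expression in \eqref{eq:phi} twice, we obtain
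\[\phi_{ww}=-\varrho^{-2}P',\qquad \phi_{aa}\phi_{ww}-\phi_{aw}^2=J/(4\varrho^8).\]
It suffices to prove that $k>0$ and $J>0$, since these inequalities imply $P'>0$.

If $u\ge0$, then \eqref{eq:beta} gives $P'\ge3u+\beta^2$ and $k\ge14+3u^3$. So $kP'\ge9u^4+14\beta^2>P^2$.

Now let $v>0$. By \eqref{eq:beta},
\[P'=P^2-v\kappa,\qquad\text{where }\ \kappa=vP+\tfrac{15}4v^3+5 .\]
At a positive zero of $P$ we would have $P'<0$, so $P$ would remain negative afterwards. But $P\sim\frac52v^2$ at $+\infty$. Hence $P>0$, and then $k>15$ and $\kappa>0$.

At a positive zero of $J$ we would have $P'=P^2/k>0$. This implies $2vP'\le P$, $(k-1)P'=v\kappa$, and
\[P''=2PP'-v^2P'-2vP-15v^3-5\le2PP'-\kappa .\]
Consequently
\[J'=kP''+2vP'^2\le(2k+1)PP'-k\kappa=\kappa\Big(\frac{(2k+1)(k-15)}{2(k-1)}-k\Big)<0 .\]
So $J$ would remain negative afterwards. This would give $P'\le P/(2v)$ and $P=O(\sqrt v)$, which is false. Since $J(0)>0$, we conclude that $J>0$.
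\end{proof}

\begin{lemma}\label{lem:small}
For a solution of \eqref{eq:sde} issued from the origin, almost surely $a_t=t^{3/2+o(1)}$ and $|w_t|\le t^{1/2+o(1)}$ as $t\to0$. Moreover $\Theta_t(a_t,w_t)$ is tight in $D$ as $t\to0$.
\end{lemma}

\begin{proof}
By uniqueness in law we may consider $\zeta^+$, built from $K^\uparrow$ through \eqref{eq:inv}. By Proposition~\ref{prop:up}, $(\Theta_\lambda K^\uparrow_{\lambda s})_s$ has the law of $K^\uparrow$.

The variable $|Y^\uparrow_1|/X^\uparrow_1=6|u|/r^2$ is integrable. On $\{r\ge1\}$ this follows from \eqref{eq:mom}. On $\{r\le1\}$ it follows from \eqref{eq:ru}, because $\cA$ is bounded and $\int|u|\cA(-u)\,du<\infty$. As $(\log X^\uparrow)'=Y^\uparrow/X^\uparrow$ and $Y^\uparrow-W$ is monotone, we deduce that $\sup_{[1,2]}(|Y^\uparrow|+|\log X^\uparrow|)$ is integrable.

By scaling and the Borel--Cantelli lemma on dyadic intervals, $X^\uparrow_s=s^{3/2+o(1)}$ and $|Y^\uparrow_s|\le s^{1/2+o(1)}$. The same estimates hold for $\cK$. The time at which $F^+$ equals $s$ is then
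\[t(s)=\int_0^s\frac{dv}{2\sqrt{\cX_v}}=s^{1/4+o(1)}.\]
The first assertion follows, since $a=(4\cX)^{1/4}$ and $w=\cY/a$.

Next, $t(s)\sim\int_0^{s/(1-s)}dv/(2\sqrt{X^\uparrow_v})$ as $s\to0$. So $s^{-1/4}t(s)$ converges in law to a positive finite variable, and by monotonicity $t^{-4}F^+(t)$ is tight in $(0,\infty)$. Also $(\Theta_\lambda\cK_{\lambda s})_s$ converges in law to $K^\uparrow$, locally uniformly, as $\lambda\to0$. Hence $\Theta_{t^4}\cK_{F^+(t)}$ is tight in $D$. Its image under the map $(x,y)\mapsto((4x)^{1/4},y(4x)^{-1/4})$ is $\Theta_t(a_t,w_t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sde}(iii)}

We adapt the classical monotonicity argument of convex stochastic control, with $\nabla\phi$ in the role of the adjoint process. Take two solutions driven by the same Brownian motion. For any quantity $Q$, let $\sD Q$ be the difference of its values along the two solutions.

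\paragraph{Localization.} Fix a small $\eta>0$, and then a small $t_*\in(0,1)$. For $0<t\le1$, consider the convex set
\[\Omega_t=\big\{(a,w,s):\ t^{3/2+\eta}\le a\le t^{3/2-\eta},\ |w|\le t^{1/2-\eta},\ 0\le s\le\tfrac12\big\}.\]
Let $T$ be the minimum of $t_*$ and of the infimum of the times $t>0$ at which one of the solutions is outside $\Omega_t$. This is a stopping time, and it is positive by Lemma~\ref{lem:small}. The coefficients of \eqref{eq:sde} are locally Lipschitz on $\cO$, so it suffices to prove that the solutions agree on $[0,T]$.

By \eqref{eq:asy} and \eqref{eq:beta}, $\beta$ and its derivatives have polynomial growth. On $\Omega_t$ we have $|u|\le Ct^{-2\eta}$, so \eqref{eq:phi} and \eqref{eq:e} give
\begin{align*}
|\partial_a^i\partial_w^j\phi|&\le Ct^{-3i/2-j/2-C\eta}&&(1\le i+j\le3),\\
|\partial_a^i\partial_w^j\partial_s^le|&\le Ct^{7/2-3i/2-j/2-C\eta}&&(0\le i+j+l\le1),
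\end{align*}
with constants independent of $\eta$. Define
\[\nu_t=t^{-3/2}|\sD a|+t^{-1/2}|\sD w|+|\sD s|,\qquad
\mathcal E_t=\tfrac12(\sD e)^2+|\sD(e\nabla\phi_w)\cdot\sD(a,w)| .\]
For $t\le T$ we have $\nu_t\le Ct^{-\eta}$, and the mean value theorem gives $\mathcal E_t\le Ct^{3-C\eta}\nu_t^2$. If $\eta$ is small enough, then
\begin{equation}\label{eq:err}
\mathcal E_t\le Ct^2\nu_t^2\le C\qquad(0<t\le T).
\end{equation}

\paragraph{The main inequality.} Put $V_t=-\sD\nabla\phi\cdot\sD(a,w)$, which is nonnegative because $\phi$ is concave. The noise cancels in $\sD w$, which has derivative $\alpha=\sD\phi_w+\sD e$. Differentiating \eqref{eq:hjb}, we see that along \eqref{eq:aw} the drifts of $\phi_a$ and $\phi_w$ are respectively
\[\Upsilon_a+e\phi_{aw}\qquad\text{and}\qquad\Upsilon_w-\phi_a+e\phi_{ww}.\]
The two terms $\sD\phi_a\,\sD w$ in the product rule cancel. Hence, with $d\mathcal M$ a stochastic integral with respect to $B$,
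\[dV=d\mathcal M-\Big(\sD\nabla\Upsilon\cdot\sD(a,w)+\sD(e\nabla\phi_w)\cdot\sD(a,w)+\alpha(\alpha-\sD e)\Big)dt .\]
The first term in the parentheses is nonnegative because $\Upsilon$ is convex. So, for $0<t_0\le t\le T$,
\begin{equation}\label{eq:main}
\frac12\int_{t_0}^t\alpha^2\le V_{t_0}+\int_{t_0}^td\mathcal M+\int_{t_0}^t\mathcal E .
\end{equation}

\paragraph{Conclusion.} The variable $V_t$ is a continuous function of the two points $(a_t,w_t)\in D$, and this function vanishes on the diagonal. It does not change when $\Theta_t$ is applied to both points, since $\phi\circ\Theta_t-\phi$ is constant. By Lemma~\ref{lem:small}, $V_t$ is therefore tight as $t\to0$.

By \eqref{eq:err} and \eqref{eq:main}, the local martingale $V_{t_0}+C+\int_{t_0}^{t\wedge T}d\mathcal M$ is nonnegative on $\{t_0<T\}$. The maximal inequality gives
\[\P\Big(t_0<T,\ \frac12\int_{t_0}^T\alpha^2>\lambda\Big)\le\E\Big[1\wedge\frac{V_{t_0}+C}\lambda\,;\ t_0<T\Big].\]
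Let $t_0\to0$ and then $\lambda\to\infty$. We obtain that $I_t=\int_0^t\alpha^2$ is almost surely finite at $t=T$.

The Cauchy--Schwarz inequality now gives $|\sD w|\le\sqrt{tI_t}$. Integrating, we get $|\sD a|\le t^{3/2}\sqrt{I_t}$ and $|\sD s|\le2\sqrt{I_t}$, so $\nu_t\le4\sqrt{I_t}$. This has two consequences. First, $\nu_t\to0$, and by Lemma~\ref{lem:small} again $V_t\to0$ in probability. Second, \eqref{eq:err} gives $\int_0^t\mathcal E\le I_t/4$ for $t\le T$, provided $t_*$ is small enough. So \eqref{eq:main} becomes
\[\tfrac14I_t\le V_{t_0}+\tfrac12I_{t_0}+\int_{t_0}^td\mathcal M .\]
The right-hand side is a nonnegative local martingale whose initial value tends to $0$ in probability as $t_0\to0$. The maximal inequality gives $I_T=0$. Hence $\nu=0$ on $(0,T]$, and the two solutions agree.\qed

\section{Proof of the local limit theorem}

This section is independent of the previous two, and it uses the notation of Section~\ref{sec:comp}. We compare the last steps of the chain with those of a chain whose step law is frozen at the target point. This is the parametrix method, developed for Markov chains by Konakov and Mammen \cite{KM}, and for degenerate equations by Konakov, Menozzi and Molchanov \cite{KMM}. We use it only near the target, so that neither the killing nor the degeneracy at $m=0$ interferes. We begin with weak convergence, including the case $\eps=0$.

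\begin{lemma}\label{lem:weak}
If $[Z_0]\to z_0\in E$, then $([Z_{\lfloor Nt\rfloor\wedge\tau_n}])_{t\ge0}$ and $\tau_n/N$ converge jointly in law to $(\xi_{t\wedge\tau^\star})_{t\ge0}$ and $\tau^\star\in(0,\infty]$.
\end{lemma}

\begin{proof}
The first coordinate of the unstopped chain $[Z]$ is a martingale. Its increments have conditional variance $2|m|/N$ and conditional fourth moment $O(m^2/N^2)$, where $m$ is the second coordinate. By Gronwall's lemma, fourth moments are bounded on bounded time intervals. The usual martingale argument then shows that the rescaled chain is tight, and that every limit is a continuous solution of \eqref{eq:free}. Such a solution is unique in law up to $\tau^\star$.

Before $\tau^\star$, the pair $2^{-1/2}(m^2/2,\delta)$ is a Kolmogorov diffusion in the clock $s$. That diffusion almost surely avoids any given point $(x,0)$ other than its starting point \cite{McK}. So $\delta_{\tau^\star}<0$ on $\{\tau^\star<\infty\}$, and $m$ crosses the level $\eps$ transversally. The exit times therefore converge too.
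\end{proof}

\subsection{The frozen chain}

Let $P$ be the transition kernel of $Z$. One step adds a variable of law $\gamma_{|M|}$ to the first coordinate, and then applies the bijection $A(\Delta,M,S)=(\Delta,M+\Delta,S+M+\Delta)$ of $\Z^3$. Put
\[a_i=A^i(1,0,0)=\big(1,i,\tfrac12i(i+1)\big).\]
The vectors $a_1,a_2,a_3$ form a basis of $\Z^3$.

Fix a compact set $\cC\subset E$. In this subsection, $N$ is large, and all estimates are uniform over the targets $z=(\Delta,M,S)\in\Z^3$ such that $[z]\in\cC$. In particular $M$ is of order $N^3$. We write $M(w)$ for the second coordinate of $w\in\Z^3$. With $x_1,x_2,\dots$ independent of law $\gamma_M$, set
\[\psi_j(w)=N^9\,\P\Big(A^jw+\sum_{i=1}^jx_ia_i=z\Big).\]
We also define
\[\|v\|_j=\frac{|v_1|+|v_2|/j+|v_3|/j^2}{(jN^3)^{1/2}},\qquad
\Gamma_j(w)=(N/j)^{9/2}\exp\big(-\|z-A^jw\|_j\big).\]
Since $A$ is a bijection, $\sum_w\Gamma_j(w)\le CN^9$. For $1\le j\le N$ and $v=z-A^jw$, the identity $w=A^{-j}z-A^{-j}v$ gives
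\begin{equation}\label{eq:geom}
|[w]-[z]|\le C\frac jN+C\sqrt{\frac jN}\,\|v\|_j,\qquad |M(w)-M|\le CjN^2(1+\|v\|_j).
\end{equation}

\begin{lemma}\label{lem:frozen}
\emph{(a)} For $3\le j\le N$, we have $\psi_j\le C\Gamma_j$.

\emph{(b)} For $4\le j\le N$ and $M(w)\ge0$, we have $|P\psi_{j-1}(w)-\psi_j(w)|\le CN^{-1}\Gamma_j(w)$.

\emph{(c)} If $j/N\to\eta\in(0,1)$, $[w]\to w_\infty$ and $[z]\to z_\infty$, then $\psi_j(w)$ converges to a Gaussian density $\tilde\rho_\eta(w_\infty,z_\infty)$ which depends only on these three limits.
\end{lemma}

\begin{proof}
The characteristic function of $\gamma_1$ is $\varphi(\omega)=e^{-\ii\omega}/(2-e^{\ii\omega})$. It equals $1-\omega^2+O(|\omega|^3)$ near $0$, and it has modulus less than $1$ on $\R\setminus2\pi\Z$. Let $\langle\alpha\rangle$ be the distance from $\alpha$ to $2\pi\Z$. For real $\alpha$ and small real $\kappa$,
\begin{equation}\label{eq:cf}
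|\varphi(\alpha-\ii\kappa)|\le e^{-c\langle\alpha\rangle^2+C\kappa^2},\qquad |\varphi(\alpha-\ii\kappa)-1|\le C(\langle\alpha\rangle^2+\kappa^2).
\end{equation}
We claim that, with $\mathbb T=\R/2\pi\Z$ and for $3\le j\le N$,
\begin{equation}\label{eq:int}
\int_{\mathbb T^3}\big(1+jN^3\langle\vartheta\cdot a_{j+1}\rangle^2\big)\exp\Big(-cN^3\sum_{i=1}^j\langle\vartheta\cdot a_i\rangle^2\Big)d\vartheta\le C(jN)^{-9/2}.
\end{equation}
The region where $\langle\vartheta\cdot a_i\rangle\ge\frac12$ for some $i\le j$ contributes $O(e^{-cN^3})$. Elsewhere, take the representatives of the numbers $\vartheta\cdot a_i$ in $(-\frac12,\frac12)$. Their third differences are multiples of $2\pi$ of modulus less than $4$, so they vanish. As $a_1,a_2,a_3$ is a basis of $\Z^3$, there is thus a lift of $\vartheta$ to $\R^3$ such that $\langle\vartheta\cdot a_i\rangle=|\vartheta\cdot a_i|$ for all $i\le j$. Moreover
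\[\frac1j\sum_{i=1}^j(\vartheta\cdot a_i)^2\ge c\,(\vartheta_1^2+j^2\vartheta_2^2+j^4\vartheta_3^2).\]
Indeed, as a quadratic form in $(\vartheta_1,j\vartheta_2,j^2\vartheta_3)$, the left side is positive definite for each $j\ge3$, and it has a positive definite limit. A Gaussian integration gives \eqref{eq:int}.

With $v=z-A^jw$, Fourier inversion reads
\[\psi_j(w)=\frac{N^9}{(2\pi)^3}\int_{\mathbb T^3}e^{-\ii\vartheta\cdot v}\prod_{i=1}^j\varphi(\vartheta\cdot a_i)^M\,d\vartheta .\]
Part (c) follows by dominated convergence in the variables $(N^2\vartheta_1,N^3\vartheta_2,N^4\vartheta_3)$.

For (a), shift the contour from $\vartheta$ to $\vartheta-\ii\lambda$, where $\lambda_l=2(jN^3)^{-1/2}j^{1-l}\operatorname{sgn}(v_l)$. Then $\lambda\cdot v=2\|v\|_j$, and $|\lambda\cdot a_i|\le6(jN^3)^{-1/2}$ for $i\le j$. Now \eqref{eq:cf} and \eqref{eq:int} give (a).

The difference in (b) is given by the same integral, with the factor of index $j$ replaced by $\varphi^{M(w)}-\varphi^M$. We have
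\[|\varphi^{M(w)}-\varphi^M|\le|M(w)-M|\,|\varphi-1|\,\max(1,|\varphi|)^{\max(M,M(w))}.\]
On the shifted contour, by \eqref{eq:geom} and \eqref{eq:cf}, this is at most
\[\frac CN\,(1+\|v\|_j)\,\big(1+jN^3\langle\vartheta\cdot a_j\rangle^2\big)\,e^{C\|v\|_j/N}.\]
Multiply by $e^{-2\|v\|_j}$ and apply \eqref{eq:int} with $j-1$ in place of $j$. This gives (b).
\end{proof}

Now start the chain at an arbitrary point. Put $\mu_i(w)=\P(Z_i=w,\tau_n>i)$ and $\mu_i\psi=\sum_w\mu_i(w)\psi(w)$.

\begin{lemma}\label{lem:duhamel}
Uniformly in the starting point and in $k\ge3$,
\begin{equation}\label{eq:three}
N^9\mu_k(z)=(1+o(1))\,\mu_{k-3}\psi_3+o(1).
\end{equation}
There is $\eta_*>0$ such that, if $\eta\le\eta_*$ and $3\le J=\lfloor\eta N\rfloor\le k$, then
\begin{equation}\label{eq:duh}
|\mu_{k-3}\psi_3-\mu_{k-J}\psi_J|\le C\eta\Big(1+\sup\big\{N^9\mu_i(w):\ i\ge k-J,\ |[w]-[z]|\le\eta^{1/4}\big\}\Big).
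\end{equation}
\end{lemma}

\begin{proof}
For each $w$, there is exactly one triple of integers such that $z-A^3w=\sum_{i=1}^3x_ia_i$. The chain goes from $w$ to $z$ in three steps with probability $\prod_i\gamma_{|\ell_i|}(x_i)$, where
\[\ell_1=M-\Delta,\qquad \ell_2=M-2\Delta+x_1,\qquad \ell_3=M-3\Delta+2x_1+x_2\]
are its second coordinates, read backwards. On the other hand, $N^{-9}\psi_3(w)=\prod_i\gamma_M(x_i)$.

Suppose that $|x_i|\le N^{8/5}$ for all $i$. Then $\ell_i=M+O(N^2)$, so no killing occurs. By Stirling's formula, $\gamma_{\ell_i}(x_i)$ and $\gamma_M(x_i)$ are both uniformly equivalent to $(4\pi M)^{-1/2}e^{-x_i^2/(4M)}$. Otherwise, take the least $i$ with $|x_i|>N^{8/5}$. For this $i$ we still have $\ell_i=M+O(N^2)$, and Chernoff's bound shows that both products are at most $e^{-cN^{1/5}}$. This proves \eqref{eq:three}.

By telescoping,
\[\mu_{k-3}\psi_3-\mu_{k-J}\psi_J=\sum_{j=4}^J\mu_{k-j}(P\psi_{j-1}-\psi_j)-\sum_{j=3}^{J-1}\E\big[\psi_j(Z_{\tau_n});\ \tau_n=k-j\big].\]
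Call $w$ \emph{far} if $|[w]-[z]|>\eta^{1/4}$. If $w$ is far, $j\le J$ and $\eta_*$ is small, then \eqref{eq:geom} gives $\|z-A^jw\|_j\ge c(N/j)^{1/4}$. Hence $\Gamma_j(w)\le Cj/N\le C\eta$.

The point $Z_{\tau_n}$ is far when $\eta_*$ is small, since $[Z_{\tau_n}]\notin E$. By Lemma~\ref{lem:frozen}(a), the second sum is thus at most $C\eta$. In each term of the first sum we use Lemma~\ref{lem:frozen}(b). The far points contribute at most $C\eta/N$. Since $\sum_w\Gamma_j(w)\le CN^9$, the other points contribute at most $C/N$ times the supremum in \eqref{eq:duh}. There are at most $\eta N$ terms, and \eqref{eq:duh} follows.
\end{proof}

\subsection{A uniform bound}

\begin{lemma}\label{lem:bound}
Let $\cC_0\subset E$ be compact and let $t_0>0$. There is a constant $C$ such that $N^9\mu_k(z)\le C$ for all large $N$, all starting points, all $k\ge t_0N$ and all $z$ with $[z]\in\cC_0$.
\end{lemma}

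\begin{proof}
Let $\cC\subset E$ be a compact neighbourhood of $\cC_0$. Put $\eta_l=16^{-l}\eta_0$ and $t_{l+1}=t_l-\eta_l$, and let $\cC_{l+1}$ be the closed $\eta_l^{1/4}$-neighbourhood of $\cC_l$. If $\eta_0\le\eta_*$ is small, then $\cC_l\subset\cC$ and $t_l>0$ for all $l$.

Let $\Sigma_l$ be the supremum of $N^9\mu_k(z)$ over $k\ge t_lN$ and $[z]\in\cC_l$. Let $l_N$ be the first index $l$ such that $\eta_lN<3$; it is of order $\log N$. Lemmas~\ref{lem:frozen}(a) and~\ref{lem:duhamel} give
\[\Sigma_l\le C\eta_l^{-9/2}+C\eta_l\Sigma_{l+1}\qquad(l<l_N),\]
where $C$ depends only on $\cC$. We may assume that $C\eta_0\le1$. Iterating, and using the trivial bound $\Sigma_{l_N}\le N^9$, we get
\[\Sigma_0\le C\sum_{l\ge0}\eta_l^{-9/2}\,16^{-l(l-1)/2}+N^9\,16^{-l_N(l_N-1)/2}.\]
The series converges, and the last term tends to $0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:llt}}

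\paragraph{The local limit.} Start the chain at $z_0^n$, and take $k=k_n$ and $z=z_1^n$. Let $\eta$ be small and such that $t-\eta$ is not an atom of $\tau^\star$, and let $J=\lfloor\eta N\rfloor$. By Lemmas~\ref{lem:weak} and~\ref{lem:frozen}(a),(c),
\[\mu_{k-J}\psi_J\longrightarrow\rho^{(\eta)}:=\E_{z_0}\big[\tilde\rho_\eta(\xi_{t-\eta},z_1);\ \tau^\star>t-\eta\big].\]
By Lemmas~\ref{lem:duhamel} and~\ref{lem:bound}, $\limsup_n|N^9\mu_k(z)-\rho^{(\eta)}|\le C\eta$. Letting $\eta\to0$, we see that $N^9\mu_k(z)$ has a limit $\rho_t(z_0,z_1)$, which does not depend on the approximating sequences.

It follows that $\rho$ is continuous and that the convergence is locally uniform. Sum against a continuous function with compact support in $E$, and use Lemma~\ref{lem:weak}. This identifies $\rho$ as the transition density of the killed diffusion, and proves (i).

Now let $t'\in(0,t)$ not be an atom of $\tau^\star$, and let $\Phi$ be a bounded continuous functional of the rescaled path on $[0,t']$. Apply the Markov property at time $\lfloor Nt'\rfloor$. The probability of the remaining part of the path, multiplied by $N^9$, is bounded by Lemma~\ref{lem:bound} and converges by (i). With Lemma~\ref{lem:weak} we obtain
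\begin{equation}\label{eq:bridge}
N^9\,\E_{z_0^n}\big[\Phi;\ Z_{k_n}=z_1^n,\ \tau_n>k_n\big]\longrightarrow\E_{z_0}\big[\Phi(\xi)\,\rho_{t-t'}(\xi_{t'},z_1);\ \tau^\star>t'\big].
\end{equation}
In particular,
\begin{equation}\label{eq:ck}
\rho_t(z_0,z_1)=\int_E\rho_{t'}(z_0,z)\,\rho_{t-t'}(z,z_1)\,dz .
\end{equation}

\paragraph{Time reversal.} Consider the involution $\iota(\Delta,M,S)=(-\Delta,M-\Delta,2M-\Delta-S)$. Along a path it gives $\iota Z_i=(-\Delta_i,M_{i-1},-S_{i-2})$. The step from $\iota Z_{i+1}$ to $\iota Z_i$ therefore uses the same increment $\Delta_{i+1}-\Delta_i$, with the same law $\gamma_{|M_i|}$, as the step from $Z_i$ to $Z_{i+1}$. Thus $P(w,w')=P(\iota w',\iota w)$.

For large $n$, the second coordinates of $\iota z_0^n$ and $\iota z_1^n$ exceed $\eps N^3$. Reversal is then a bijection, which preserves probabilities, between surviving paths from $z_0^n$ to $z_1^n$ and surviving paths from $\iota z_1^n$ to $\iota z_0^n$. By (i),
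\[\rho_t(z_0,z_1)=\rho_t(\check z_1,\check z_0),\qquad\text{where }\ \check z=(-\delta,m,-s)\ \text{ for }z=(\delta,m,s).\]

\paragraph{Positivity.} On $\{\tau^\star>t\}$ we have $s_t-s_0>\eps t$. By continuity, $\rho_t(z_0,z_1)=0$ when $s_1-s_0\le\eps t$. Assume now that $s_1-s_0>\eps t$.

Every point of $O_0=\{(\delta,m,s)\in E:s-s_0>\eps t'\}$ can be reached from $z_0$ in time $t'$ by a path $(m',m,s_0+\int m)$ with $m$ smooth and larger than $\eps$. Near such a path the noise coefficient is smooth and positive. By the support theorem \cite{SV}, the open set $\{\rho_{t'}(z_0,\cdot)>0\}$ is therefore dense in $O_0$. By reversal, the open set $\{\rho_{t-t'}(\cdot,z_1)>0\}$ is dense in $O_1=\{(\delta,m,s)\in E:s_1-s>\eps(t-t')\}$. The open set $O_0\cap O_1$ is not empty, so the integral \eqref{eq:ck} is positive. This proves (ii).

\paragraph{Bridges.} Take $k_n=\lfloor Nt\rfloor$, and divide \eqref{eq:bridge} by the convergence in (i). For all but countably many $t'<t$, the conditioned chain thus converges on $[0,t']$ to a continuous process. Its law has density
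\[\mathbf 1_{\{\tau^\star>t'\}}\,\rho_{t-t'}(\xi_{t'},z_1)/\rho_t(z_0,z_1)\]
with respect to that of $\xi$. The same holds for the reversed chain. Taking $t'>t/2$ in both statements, we see that the conditioned chain is tight on $[0,t]$, with continuous limits.

The densities above determine the limit. By the Markov property of $\xi$, they define a version of its conditional law given $\xi_t=z_1$ and $\tau^\star>t$. This version is weakly continuous in $z_1$, because the convergence holds along every approximating sequence. This proves (iii).\qed

\end{document}
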